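\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
 \newtheorem{theorem}{Theorem}[section]
 \newtheorem{proposition}[theorem]{Proposition}
 \newtheorem{lemma}[theorem]{Lemma}
 \newtheorem{fact}[theorem]{Fact}
 \newtheorem{introtheorem}{Theorem}
 \renewcommand{\theintrotheorem}{\Alph{introtheorem}}
\theoremstyle{remark}
 \newtheorem{definition}[theorem]{Definition}
 \newtheorem{example}[theorem]{Example}
 \newtheorem*{remark*}{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\boldsymbol{R}}
\newcommand{\C}{\boldsymbol{C}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\trace}{\operatorname{trace}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\Qc}{Q_{\mathrm c}}
\newcommand{\qc}{q_{\mathrm c}}
\newcommand{\Mcau}{M_{\mathrm c}}
\newcommand{\omegac}{\omega_{\mathrm c}}
\newcommand{\thetac}{\theta_{\mathrm c}}
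\newcommand{\dsc}{ds^2_{\mathrm c}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title[Caustics and ends of flat fronts]{Caustics of finite type and ends\\
 of flat fronts in hyperbolic 3-space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Kokubu, Rossman, Umehara and Yamada related flat fronts in $H^3$ with
regular ends to caustics of finite type with regular ends. We remove
the regularity assumption. The caustic of a weakly complete flat front
is of finite type exactly when the domain is a finitely punctured
compact Riemann surface, the umbilics are finite in number, and at each
end one hyperbolic Gauss map has finite order of growth. Both Gauss
maps then have the same order, which is determined by the Hopf
differential of the caustic. For regular ends this gives their theorem
under weaker hypotheses. We also show that a complete flat front of
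genus $k$ with $n\ge2$ ends, all embedded, exists if and only if
$n\ge 2+2\sqrt k$. This solves a problem posed by the same authors.
\end{abstract}
\maketitle

\section{Introduction}
Let $M^2$ be a connected $2$-manifold. A smooth map
\[
 f\colon M^2\longrightarrow H^3
\]
into hyperbolic $3$-space is a \emph{front} if it has a unit normal
field $\nu$ for which $(f,\nu)$ is an immersion, and a \emph{p-front}
if this holds locally. A front is \emph{flat} if, near each point, one
of its parallel fronts $f_t=(\cosh t)f+(\sinh t)\nu$ is an immersion of
zero Gaussian curvature. In that case $M^2$ has a canonical complex
structure, for which the endpoints of the normal geodesics define
holomorphic maps
\[
 G,\ G_*\colon M^2\longrightarrow S^2=\C\cup\{\infty\},
\]
the \emph{hyperbolic Gauss maps} \cite{GMM,KUY}. The focal points of
$f$ form its \emph{caustic}
\[
 C_f\colon \Mcau=M^2\setminus\{\text{umbilic points}\}
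 \longrightarrow H^3,
\]
which is a flat p-front \cite{R,KRUY1}.

A flat p-front is \emph{weakly complete} (resp.\ \emph{of finite type})
if the $(1,1)$-part of its first fundamental form is complete (resp.\
has finite total curvature). We call a Riemann surface \emph{finitely
punctured} if it is biholomorphic to a compact one with finitely many
points removed. These points are the \emph{ends}, and an end is
\emph{regular} if both Gauss maps have at most poles there (for a
p-front, on a local double cover).

Theorem~C of Kokubu, Rossman, Umehara and Yamada \cite{KRUY1} states
that $f$ is weakly complete, with finitely punctured domain and regular
ends, if and only if $C_f$ is weakly complete, of finite type, and has
regular ends. The sequel \cite{KRUY2} describes the asymptotic shape of
such regular ends. However, an end of finite type need not be regular,
and to our knowledge the fronts whose caustics are of finite type have
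not been characterized. The purpose of this paper is to characterize
them, and then to find all topological types that occur when the ends
of the front are complete and embedded.

Section~\ref{sec:prelim} collects the known results that we use. In
Section~\ref{sec:complete} we show, among other things, that weak
completeness always passes from $f$ to $C_f$. Let $\lambda_p(G)$ denote
the order of growth of $G$ at an end $p$, in the sense of Nevanlinna.
In Section~\ref{sec:end} we prove:

\begin{introtheorem}\label{thm:A}
Let $f\colon M^2\to H^3$ be a non-totally-umbilic flat front such that
$f$, or merely $C_f$, is weakly complete. Then the following three
conditions are equivalent.
\begin{enumerate}
\item $C_f$ is of finite type.
\item $M^2$ is finitely punctured, $f$ has finitely many umbilics, and
 at each end at least one of $G$, $G_*$ has finite order of growth.
\item $M^2$ is finitely punctured, $f$ has finitely many umbilics, and
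 $C_f$ either has finitely many umbilics or is totally umbilic.
\end{enumerate}
When they hold, the Hopf differentials $Q$ of $f$ and $\Qc$ of $C_f$
are meromorphic at each end $p$, and, with $\ord_p0=+\infty$,
\begin{equation}\label{eq:order}
 \lambda_p(G)=\lambda_p(G_*)
 =\max\left\{0,\,-1-\tfrac12\ord_p\Qc\right\}.
\end{equation}
Moreover, one of the following occurs at $p$.
\begin{enumerate}
\item[(a)] The number \eqref{eq:order} is $0$, and $p$ is a regular end
 of both $f$ and $C_f$. In this case $f$ is weakly complete at $p$ if
 and only if $G(p)=G_*(p)$.
\item[(b)] The number \eqref{eq:order} is at least $1$, and $p$ is an
 irregular end of both $f$ and $C_f$. In this case $f$ is weakly
 complete at $p$ if and only if $\ord_pQ\le-2$.
\end{enumerate}
\end{introtheorem}

Even for regular ends, the hypotheses on both sides of
\cite[Theorem~C]{KRUY1} can be weakened:

\begin{introtheorem}\label{thm:B}
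Each of the following conditions on a non-totally-umbilic flat front
$f\colon M^2\to H^3$ implies the other three, and implies that $C_f$ is
of finite type.
\begin{enumerate}
\item $f$ is weakly complete, $M^2$ is finitely punctured, and all ends
 are regular.
\item $f$ is weakly complete, and $G$ and $G_*$ have finite spherical
 area, counted with multiplicity.
\item $f$ is weakly complete and has finitely many umbilics, $M^2$ is
 finitely punctured, and $\min\{\lambda_p(G),\lambda_p(G_*)\}<1$ at
 each end $p$.
\item $C_f$ is weakly complete, $\Mcau$ \textup{(}and hence
 $M^2$\textup{)} is finitely punctured, all ends of $C_f$ are regular,
 and $f$ does not extend continuously to any puncture of $M^2$.
\end{enumerate}
\end{introtheorem}

Condition (2) assumes nothing about the topology or conformal type of
$M^2$. Condition (3) involves only one Gauss map at each end, and (4)
does not assume finite type. The conclusions about $C_f$ under (1) are
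those of \cite{KRUY1}. The last requirement in (4) is absent from
\cite[Theorem~C]{KRUY1}, but something of this kind is needed there as
well: deleting an umbilic point from $M^2$ leaves $C_f$ unchanged and
destroys the weak completeness of $f$. Section~\ref{sec:example}
contains examples on the sharpness of Theorems~\ref{thm:A} and
\ref{thm:B}.

The basic fronts satisfying the conditions of Theorem~\ref{thm:B} are
the complete ones with embedded ends. One of genus $1$ with $5$ ends
was found in \cite{KUY}, and ones of genus $k\ge1$ with $4k+1$ ends in
\cite[Example~4.6]{KRUY1}. We know of no earlier construction with
fewer ends. The Problem in \cite[Remark~4.5]{KRUY1} asks whether $2k+2$
ends are possible, and was left open there even for $k=1$. In
Section~\ref{sec:embedded} we answer it affirmatively, and determine
the exact minimum:

\begin{introtheorem}\label{thm:C}
Let $k\ge0$ and $d,d_*\ge1$ be integers. There exists a complete flat
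front of genus $k$ with embedded ends and with $\deg G=d$,
$\deg G_*=d_*$ if and only if
\[
 k\le(d-1)(d_*-1).
\]
Consequently, for $n\ge2$, there exists a complete flat front of genus
$k$ with exactly $n$ ends, all embedded, if and only if
$n\ge2+2\sqrt k$.
\end{introtheorem}

For instance, the curve $GG_*(G+G_*)=2$ gives a front of genus $1$ with
$4$ embedded ends (Example~\ref{ex:torus}).

\begin{remark*}
1) The main step in Theorem~\ref{thm:A} is an argument of
Tumura--Clunie type \cite{C}, \cite[Chapter~3]{Ha}; see \cite{L} for
closely related results on the zeros of $y$ and $y''+Ay$. The
exceptional case in that argument turns out to be the case of a totally
umbilic caustic.
2) The existence proof in Theorem~\ref{thm:C} uses the idea of opening
nodes. Traizet \cite{T} used it to join tangent horospheres into
surfaces of constant mean curvature one, following Pacard and Pimentel
\cite{PP}. Our period condition is a deformation of the Boutroux
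condition on plane curves (see \cite{EO}), and we have to solve it with
control of the genus.
3) For the value distribution of $G$ and $G_*$ on complete fronts, see
Kawakami \cite{K}. On weakly complete fronts these maps can both be
bounded \cite{MUY}, so the multiplicities in Theorem~\ref{thm:B}\,(2)
matter.
\end{remark*}

\section{Preliminaries}\label{sec:prelim}
We follow the notation of \cite[Sections 2 and 6]{KRUY1}. A flat front
can be written as $f=\E\E^*$, where $\E$ is a holomorphic map from the
universal cover of $M^2$ to $\SL(2,\C)$ with
\begin{equation}\label{eq:ode}
 \E^{-1}d\E=\begin{pmatrix}0&\theta\\ \omega&0\end{pmatrix}.
\end{equation}
Conversely, holomorphic $1$-forms $\omega,\theta$ without common zeros
on a simply connected surface determine a flat front. The first
fundamental form, its $(1,1)$-part and the Hopf differential are
\[
 ds^2=|\omega+\bar\theta|^2,\qquad
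 ds^2_{1,1}=|\omega|^2+|\theta|^2,\qquad Q=\omega\theta .
\]
In particular $ds^2\le2\,ds^2_{1,1}$ and $2|Q|\le ds^2_{1,1}$. The
umbilics are the zeros of $Q$. The front is \emph{complete} if $ds^2$
agrees outside a compact set with a complete Riemannian metric.

Let $\E_1,\E_2$ be the columns of $\E$. Deck transformations multiply
$\E_1,\E_2,\omega,\theta$ by constants of modulus one. The maps $G$ and
$G_*$ are the ratios of the entries of $\E_1$ and of $\E_2$. We write
$\|dG\|=|dG|/(1+|G|^2)$, and denote the chordal distance by
$[\,\cdot\,,\cdot\,]$. Then \eqref{eq:ode} and $\det\E=1$ give
\begin{equation}\label{eq:columns}
 \|dG\|=\frac{|\omega|}{|\E_1|^2},\qquad
 \|dG_*\|=\frac{|\theta|}{|\E_2|^2},\qquad
 [G,G_*]=\frac1{|\E_1||\E_2|}.
\end{equation}
Thus $\G=(G,G_*)$ is an immersion into $(S^2\times S^2)\setminus D$,
where $D$ is the diagonal. We also have
\begin{equation}\label{eq:Q}
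 Q=-\frac{dG\,dG_*}{(G-G_*)^2},\qquad
 S(G)=s(\omega)-2Q,\qquad S(G_*)=s(\theta)-2Q .
\end{equation}
Here $S$ is the Schwarzian derivative in a local coordinate $z$, and
$s(\omega)=(u'-u^2/2)\,dz^2$ for $\omega=\hat\omega\,dz$ and
$u=\hat\omega'/\hat\omega$.

\begin{fact}[{\cite[Theorem 2.11]{KUY}, \cite[Fact 2.7]{KRUY1}}]
\label{fact:rep}
Let $(G,G_*)\colon M^2\to(S^2\times S^2)\setminus D$ be a holomorphic
immersion with non-constant components. If all periods of $dG/(G-G_*)$
are purely imaginary, then
\[
 \E=\begin{pmatrix}G/\xi&\xi G_*/(G-G_*)\\ 1/\xi&\xi/(G-G_*)\end{pmatrix},
 \qquad \xi=c\exp\int\frac{dG}{G-G_*}\quad(c\ne0)
\]
defines a flat front on $M^2$ with Gauss maps $G,G_*$ and with
$\omega=-dG/\xi^2$. Every non-totally-umbilic flat front has this form.
\end{fact}

\begin{fact}[{\cite[Theorem A, Proposition 5.4]{KRUY1}}]\label{fact:finite}
A weakly complete flat p-front of finite type has a finitely punctured
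domain. At each end $z=0$ it satisfies
$ds^2_{1,1}=c|z|^{2\mu}(1+o(1))|dz|^2$ for some $c>0$ and $\mu\in\R$.
If it is a front, all but finitely many of its parallel fronts are
complete. Complete flat fronts are weakly complete and of finite type.
\end{fact}

\begin{fact}[{\cite[Proposition 2.5]{CMM},
 \cite[Proposition 3.12, Theorem 3.13]{KUY}}]\label{fact:embedded}
An end of a complete flat front is embedded if and only if it is
regular and at least one of $G$, $G_*$ is unbranched there. If all ends
are embedded, their number is $\deg G+\deg G_*$.
\end{fact}

Suppose that $Q\not\equiv0$, and set
\[
 \rho=\theta/\omega,\qquad \phi=\tfrac14\,d\log\rho .
\]
The form $\phi$ is single-valued and holomorphic on $\Mcau$. It has
simple poles at the umbilics, since exactly one of $\omega,\theta$
vanishes there. By \cite[Section~6]{KRUY1}, $C_f$ is a front on any
covering on which $\sqrt Q$ is single-valued, and its canonical forms
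are $\omegac=\phi+i\sqrt Q$ and $\thetac=\phi-i\sqrt Q$. Writing $\dsc$
for the $(1,1)$-part of its first fundamental form, we get
\begin{equation}\label{eq:caustic}
 \Qc=Q+\phi^2,\qquad \dsc=2|Q|+2|\phi|^2,\qquad
 ds^2_{1,1}=\bigl(|\rho|+|\rho|^{-1}\bigr)|Q| .
\end{equation}

We now turn to function theory near a puncture $p$. Choose a coordinate
$z$ with $z(p)=\infty$, and let $\Omega=\{R\le|z|<\infty\}$ for a large
$R$. A metric is \emph{complete at $p$} if every path tending to $p$
has infinite length.

\begin{fact}[{\cite[Lemma 9.6]{O}}]\label{fact:osserman}
If $\alpha$ is a holomorphic $1$-form without zeros on $\Omega$ and
$|\alpha|^2$ is complete at $p$, then $\alpha$ has at most a pole at $p$.
\end{fact}

For $F$ meromorphic on $\Omega$, let $m(r,F)$ be the mean of
$\log^+|F|$ on $|z|=r$, and let $n(t)$ be the number of poles in
$R\le|z|\le t$. Set
\[
 T(r,F)=m(r,F)+\int_R^r\frac{n(t)}t\,dt,\qquad
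 \lambda_p(F)=\limsup_{r\to\infty}\frac{\log^+T(r,F)}{\log r}.
\]
The \emph{order of growth} $\lambda_p(F)$ does not depend on the
coordinate. Since $F$ is the product of a meromorphic function on $\C$
and a function with at most a pole at $p$, the basic results of
Nevanlinna theory carry over to $\Omega$:

\begin{fact}[\cite{Ha}]\label{fact:nev}
Let $F\not\equiv0$. Then $T(r,1/F)=T(r,F)+O(\log r)$. If $F$ has at
most a pole at $p$, then $T(r,F)=O(\log r)$, and otherwise
$T(r,F)/\log r\to\infty$. For $j\ge1$,
\[
 m(r,F^{(j)}/F)=O\bigl(\log r+\log^+T(r,F)\bigr)
\]
for $r$ outside a set of finite measure. If $\lambda_p(F)$ is finite,
so is $\lambda_p(F')$.
\end{fact}

The next lemma is essentially classical. We derive it from Hille's
asymptotic integration theorem.

\begin{lemma}\label{lem:schwarz}
Let $F$ be meromorphic and locally injective on $\Omega$, with
$S(F)=2A\,dz^2$. If $A=O(z^{-2})$, then $F$ has at most a pole at $p$.
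If $A\sim cz^m$ with $c\neq0$ and an integer $m\ge-1$, then $m\ge0$ and
$\lambda_p(F)=(m+2)/2$.
\end{lemma}
\begin{proof}
The functions $y_2=(F')^{-1/2}$ and $y_1=Fy_2$ are independent
solutions of $y''+Ay=0$, and $y_1y_2$ and $y_2^2$ are single-valued. In
the first case $p$ is a regular singular point. So these two products
grow at most polynomially, and their quotient $F$ has at most a pole.

In the second case let $Z=\int\sqrt A\,dz$. Hille's theorem
\cite[\S7.4]{Hi} says that, whenever $ce^{i(m+2)\vartheta}>0$, there
are solutions $y_\pm\sim A^{-1/4}e^{\pm iZ}$ uniformly in
$|\arg z-\vartheta|\le\pi/(m+2)$. Finitely many of these sectors cover
$\Omega$, and in each of them
\[
 \log\max\{|y_1|,|y_2|\}=|\Im Z|+O(\log|z|).
\]
By Jensen's formula, the mean of the left side on $|z|=r$ is
$T(r,F)+O(\log r)$. Hence $T(r,F)$ is comparable to $r^{(m+2)/2}$.

If $m=-1$, then $y_+/y_-$ tends to $0$ on one of the rays
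$\arg z=\vartheta\pm\pi$ and to $\infty$ on the other. This is
impossible, because the two rays coincide in $\Omega$ and $y_+/y_-$ is
a M\"obius transform of $F$.
\end{proof}

\section{Weak completeness}\label{sec:complete}
In this section and the next, $f\colon M^2\to H^3$ is a
non-totally-umbilic flat front. The following statement is contained in
\cite{KRUY1} for regular ends, and is noted in \cite{UY} for complete
fronts.

\begin{proposition}\label{prop:inherit}
If $f$ is weakly complete, then so is $C_f$.
\end{proposition}
\begin{proof}
Let $\gamma\colon[0,1)\to\Mcau$ have finite length for $\dsc$. By
\eqref{eq:caustic}, $\log|\rho|$ is bounded on $\gamma$, and so
$\gamma$ has finite length for $ds^2_{1,1}$. Thus $\gamma$ converges in
$M^2$. Its limit lies in $\Mcau$, since $|\rho|$ is $0$ or $\infty$ at
an umbilic.
\end{proof}

\begin{proposition}\label{prop:regular}
Suppose that $G$ and $G_*$ have at most poles at a puncture $p$. If
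$G(p)=G_*(p)$, then $f$ diverges at $p$ and is weakly complete there.
Otherwise $f$ extends continuously to $p$ and is not weakly complete
there.
\end{proposition}
\begin{proof}
In the first case,
$\trace f=|\E_1|^2+|\E_2|^2\ge2/[G,G_*]\to\infty$. So $f$ diverges, and
paths tending to $p$ have infinite length for
$ds^2\le2\,ds^2_{1,1}$. In the second case we make $G(p)$ and $G_*(p)$
finite by a rigid motion. Then $\xi$ in Fact~\ref{fact:rep} is
holomorphic and nonzero at $p$. Hence $\E$, $\omega$ and $\theta$
extend holomorphically to $p$.
\end{proof}

\begin{theorem}\label{thm:area}
If $f$ is weakly complete and $G$, $G_*$ have finite spherical area,
then $M^2$ is finitely punctured and all ends are regular.
\end{theorem}
\begin{proof}
The metric $d\sigma^2=\|dG\|^2+\|dG_*\|^2$ induced by $\G$ has finite
area. We first show that
$\G\colon M^2\to X=(S^2\times S^2)\setminus D$ is proper.

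Let $K\subset X$ be compact, and take a small $\delta>0$, less than the
distance from $K$ to $D$. Consider a path that starts in $\G^{-1}(K)$
and has $d\sigma^2$-length at most $\delta$. Along it, $[G,G_*]$ is
bounded away from $0$. From $d\E_1=\omega\E_2$, $d\E_2=\theta\E_1$ and
\eqref{eq:columns} we obtain
\[
 \bigl|d\log|\E_1|\bigr|\le\frac{\|dG\|}{[G,G_*]},\qquad
 \bigl|d\log|\E_2|\bigr|\le\frac{\|dG_*\|}{[G,G_*]}.
\]
So $|\E_1|$ and $|\E_2|$ are bounded on the path. By
\eqref{eq:columns}, the path has finite $ds^2_{1,1}$-length, and
therefore converges in $M^2$. Applying this to geodesics, we see that
the closed $d\sigma^2$-ball $B(q,\delta)$ is compact for each
$q\in\G^{-1}(K)$.

The holomorphic curve $\G$ is minimal, so the usual monotonicity
argument applies. The distance $r$ from $\G(q)$ in $S^2\times S^2$
satisfies $\Delta r^2\ge4-Cr^2$ on $B(q,\delta)$, with an absolute
constant $C$. Hence the area $a(t)$ of $B(q,t)$ satisfies
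$(4-Ct^2)a(t)\le2t\,a'(t)$ for almost all $t<\delta$. It follows that
$a(\delta/2)$ has a positive lower bound independent of $q$. If the
closed set $\G^{-1}(K)$ were not compact, it would contain infinitely
many points at mutual distances greater than $\delta$, and the area of
$d\sigma^2$ would be infinite. This proves properness.

By the proper mapping theorem, $\G(M^2)$ is an irreducible analytic
curve in $X$, and it has finite area. Bishop's theorem \cite{B} states
that a pure-dimensional analytic subset of the complement of an
analytic set has analytic closure if its volume is finite. So the
closure of $\G(M^2)$ is an irreducible compact curve. Let $N$ be its
normalization, with the finitely many points over $D$ removed. Then
$\G$ lifts to a proper immersion $M^2\to N$, that is, to a finite
covering. A finite covering of $N$ is finitely punctured, and the
covering map extends holomorphically to the punctures. Hence so do $G$
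and $G_*$.
\end{proof}

\section{Ends of caustics}\label{sec:end}
Let $p$ be a puncture of $\Mcau$, and take $z$ and $\Omega\subset\Mcau$
as in Section~\ref{sec:prelim}. We write
\[
 Q=q\,dz^2,\quad \Qc=\qc\,dz^2,\quad \phi=\varphi\,dz,\quad
 b=\frac{q'}{2q},\quad \kappa=\varphi'-b\varphi .
\]
All these functions are holomorphic on $\Omega$, because $q$ has no
zeros there. Differentiating $\qc=q+\varphi^2$ gives
\begin{equation}\label{eq:key}
 \qc'-2b\,\qc=2\varphi\kappa .
\end{equation}
We have $\hat\omega'/\hat\omega=b-2\varphi$ and
$\hat\theta'/\hat\theta=b+2\varphi$. Thus \eqref{eq:Q} becomes
\begin{equation}\label{eq:S}
 \frac{S(G)}{dz^2}=b'-\frac{b^2}2-2\qc-2\kappa,\qquad
 \frac{S(G_*)}{dz^2}=b'-\frac{b^2}2-2\qc+2\kappa .
\end{equation}

\begin{definition}
The puncture $p$ is \emph{tame} if $Q$ and $\phi$ have at most poles at
$p$.
\end{definition}

Umbilic points of $f$ are always tame. For the other punctures we have:

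\begin{proposition}\label{prop:tame}
Suppose that $\dsc$ is complete at $p$. Then each of the following
conditions implies that $p$ is tame\textup{:}
\begin{enumerate}
\item $\Qc$ vanishes identically,
\item $\Qc$ has no zeros in a punctured neighborhood of $p$,
\item $\lambda_p(G)$ or $\lambda_p(G_*)$ is finite.
\end{enumerate}
\end{proposition}
\begin{proof}
(1): Here $Q=-\phi^2$, so $\phi$ has no zeros and $\dsc=4|\phi|^2$. We
apply Fact~\ref{fact:osserman} to $\phi$.

(2): On the double cover $z=\zeta^2$, the form $\sqrt Q$ is
single-valued and has no zeros. The holomorphic function $\phi/\sqrt Q$
omits $\pm i$, so it has at most a pole at $\zeta=\infty$, by Picard's
theorem. Therefore $\dsc\le|\zeta^N\sqrt Q|^2$ near $\infty$ for some
integer $N$. By Fact~\ref{fact:osserman}, $\sqrt Q$ has at most a pole,
and then so does $\phi$.

(3): Reversing the normal interchanges $(G,\omega)$ and
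$(G_*,\theta)$, so we may assume $\lambda_p(G)<\infty$. The function
$\hat S=S(G)/dz^2$ is holomorphic on $\Omega$ by \eqref{eq:S}.
Fact~\ref{fact:nev}, applied to $G'$, gives $m(r,\hat S)=O(\log r)$
outside a set of finite measure. Hence $\hat S$ has at most a pole at
$p$. With $u=b-2\varphi$ we have
\begin{equation}\label{eq:riccati}
 2q=u'-\tfrac12u^2-\hat S .
\end{equation}
If $u$ has at most a pole at $p$, then so do $q$, $b$ and $\varphi$,
and we are done.

Suppose instead that $u$ has an essential singularity. Call a
meromorphic function $F$ on $\Omega$ \emph{small} if
$T(r,F)=o(T(r,u))$. In this paragraph and the next, all estimates are
understood outside a set of $r$ of finite measure. By
Fact~\ref{fact:nev}, the small functions form a field that is closed
under differentiation and contains $\hat S$. Equation
\eqref{eq:riccati} gives $T(r,q)=O(T(r,u))$. Since $b=q'/(2q)$ has no
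poles, it follows that $b$ is small. Therefore
$T(r,\varphi)=(1+o(1))T(r,u)$, and neither $\varphi$ nor $\varphi^2$ is
small. On the other hand, $a=\qc+\kappa$ is small by \eqref{eq:S}.

We claim that $\kappa$ is small. Where $|\varphi|<1$, we use
$|\kappa|\le|\varphi'/\varphi|+|b|$. Where $|\varphi|\ge1$, we use
\[
 2\kappa=\frac{a'-2ba}{\varphi}-\frac{\varphi''}{\varphi}
 +3b\,\frac{\varphi'}{\varphi}+b'-2b^2,
\]
which is \eqref{eq:key} with $\qc=a-\kappa$. Together with
Fact~\ref{fact:nev}, these two relations give
$m(r,\kappa)=o(T(r,u))$. As $\kappa$ has no poles, the claim follows.
Hence $\qc=a-\kappa$ is small as well.

If $\kappa\not\equiv0$, then \eqref{eq:key} would make $\varphi$ small.
So $\kappa\equiv0$, and \eqref{eq:key} says that $\qc=cq$ for a
constant $c$. If $c\ne0$, then $\varphi^2=(1-1/c)\qc$ would be small.
Thus $\Qc\equiv0$, and $p$ is tame by (1). But then $u=b-2\varphi$ has
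at most a pole, a contradiction.
\end{proof}

\begin{proposition}\label{prop:order}
At a tame puncture $p$ of $\Mcau$, formula \eqref{eq:order} holds, and
so does one of \textup{(a)}, \textup{(b)} in Theorem~\ref{thm:A}.
\end{proposition}
\begin{proof}
Since $q$ has at most a pole, $b=O(z^{-1})$ and $b'=O(z^{-2})$. If
$\varphi=O(z^{-1})$, then $\kappa=O(z^{-2})$. Otherwise
$z\varphi\to\infty$, and \eqref{eq:key} gives
$|\kappa|\le C|\qc|/|z\varphi|$. In both cases, \eqref{eq:S} shows that
$S(G)$ and $S(G_*)$ have the form
\[
 \bigl\{-2\qc\,(1+o(1))+O(z^{-2})\bigr\}\,dz^2 .
\]
If $\Qc\not\equiv0$, then $\qc\sim cz^m$ with $c\ne0$ and
$m=-4-\ord_p\Qc$. So Lemma~\ref{lem:schwarz} leaves two possibilities.
Either $\ord_p\Qc\ge-2$, and $G,G_*$ have at most poles. Or
$\ord_p\Qc\le-4$, and $G,G_*$ both have order of growth
$(m+2)/2\ge1$. This proves \eqref{eq:order}.

Next we consider $C_f$ on the double cover $z=\zeta^2$, where $\omegac$
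and $\thetac$ have at most poles. If $\omegac\equiv0$, the
corresponding Gauss map of $C_f$ is constant and $\Qc\equiv0$.
Otherwise $s(\omegac)=O(\zeta^{-2})\,d\zeta^2$. Then, by \eqref{eq:Q}
and Lemma~\ref{lem:schwarz}, that Gauss map has at most a pole exactly
when the order $2\ord_p\Qc+2$ of the pull-back of $\Qc$ is at least
$-2$. The same applies to $\thetac$. Thus $p$ is a regular end of $C_f$
if and only if $\ord_p\Qc\ge-2$.

It remains to decide when $f$ is weakly complete at $p$. For regular
$p$ this is Proposition~\ref{prop:regular}. If $\ord_pQ\le-2$, then
$ds^2_{1,1}\ge2|Q|$ is complete at $p$. So let $p$ be irregular with
$\ord_pQ\ge-1$, that is, $q=O(z^{-3})$. Then $\varphi^2=\qc-q$ shows
that $\varphi\sim c_1z^{n-1}$ with $c_1\ne0$ and $n\ge1$.

For large $R_1$, use $w=c_1z^n/n$ as a coordinate on a region of
$\Omega$ corresponding to the half-plane $\Im w>R_1$. There
$\phi=(1+o(1))\,dw$. A curve $\gamma(t)$ in this region with
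$\phi(\dot\gamma)=i$ satisfies $|\dot w-i|<1/2$. Hence it exists for
all $t\ge0$, and $|w|\ge R_1+t/2$ on it. Since $|\rho|$ is constant
along $\gamma$, \eqref{eq:caustic} bounds its $ds^2_{1,1}$-length by
\[
 C\int_\gamma|z|^{-3/2}|dz|=C'\int_\gamma|w|^{-1-1/(2n)}|dw|<\infty .
\]
So $f$ is not weakly complete at $p$.
\end{proof}

We can now prove the first two theorems of the introduction.

\begin{proof}[Proof of Theorem~\ref{thm:A}]
By Proposition~\ref{prop:inherit}, $\dsc$ is complete under either
hypothesis. We note that $\Mcau$ is finitely punctured if and only if
$M^2$ is finitely punctured and the umbilics are finite in number.
Indeed, umbilics are isolated. An injective holomorphic map of $\Mcau$
into a compact Riemann surface has removable singularities at them, and
its extension to $M^2$ is again injective. We show that each of
(1)--(3) is equivalent to
\begin{enumerate}
\item[(0)] $\Mcau$ is finitely punctured, and all its punctures are tame.
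\end{enumerate}

Assume (1). By Fact~\ref{fact:finite} and \eqref{eq:caustic}, $\Mcau$
is finitely punctured, and $Q$ and $\phi$ grow at most polynomially at
each puncture. This gives (0). By Proposition~\ref{prop:tame}, (2) and
(3) also imply (0).

Now assume (0). Then $\Qc$ is meromorphic on the compactification,
which gives (3). Proposition~\ref{prop:order} gives (2) and the
remaining assertions of the theorem. Finally,
$\dsc=2|Q|(1+|h|^2)$ with $h=\phi/\sqrt Q$. So the curvature form of
$\dsc$ is a constant multiple of the area form of $\|dh\|^2$. Its
integral is finite, because $h^2$ is meromorphic on the
compactification. This gives (1).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Assume (1). Then $G$, $G_*$ and, by \eqref{eq:Q}, $Q$ are meromorphic
on the compactification of $M^2$. This gives (2) and (3). By
Proposition~\ref{prop:inherit} and Theorem~\ref{thm:A}, $C_f$ is weakly
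complete and of finite type. All its ends, including the umbilics of
$f$, are regular by Proposition~\ref{prop:order}. Together with
Proposition~\ref{prop:regular}, this gives (4).

Conversely, (2) implies (1) by Theorem~\ref{thm:area}. Under (3),
condition (2) of Theorem~\ref{thm:A} holds and case (b) is excluded, so
(1) follows. Under (4), the first formula of \eqref{eq:Q}, applied to
$C_f$, shows that $\Qc$ is meromorphic on the compactification. So
condition (3) of Theorem~\ref{thm:A} holds, and every end of $f$ is in
case (a). Then $f$ is weakly complete by
Proposition~\ref{prop:regular}.
\end{proof}

\section{Examples}\label{sec:example}
\begin{example}[Irregular ends]
On $M^2=\C$, the forms $\omega=dz$ and $\theta=2z^m\,dz$ ($m\ge0$) give
a weakly complete front with $\ord_\infty\Qc=-m-4$. Its Gauss maps have
order $(m+2)/2$. So all the values allowed in Theorem~\ref{thm:A}\,(b)
occur, and the inequality in Theorem~\ref{thm:B}\,(3) must be strict.

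Next take $\omega=e^{-2h}dz$ and $\theta=e^{2h}dz$ with $h$ entire.
Then $Q=dz^2$ and $\phi=dh$, so $f$ is weakly complete and has no
umbilics. Its caustic is of finite type exactly when $h$ is a
polynomial. If $h$ is a non-constant polynomial, $f$ itself is not of
finite type, since $\rho=e^{4h}$ has infinite spherical area. If $h$ is
transcendental, both Gauss maps have infinite order by
Theorem~\ref{thm:A}.
\end{example}

\begin{example}[Infinitely many umbilics]
Let $G=z$ and $G_*=z-e^{-z}$ on $\C$. Then
$\omega=-\exp(-2e^z)\,dz$ and $Q=-(e^z+e^{2z})\,dz^2$. For some $c>0$
we have $|\omega|\ge c|dz|$ where $\Re z\le1$, and $|Q|\ge c|dz|^2$
where $\Re z\ge1$. So $f$ is weakly complete and $G$ is rational, but
the end is irregular and $C_f$ has infinitely many ends. Thus the
condition on umbilics cannot be dropped from Theorem~\ref{thm:A}\,(2)
or Theorem~\ref{thm:B}\,(3).
\end{example}

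\begin{example}[One Gauss map of finite area]
As for Voss's minimal surface, let $M^2$ be the universal cover of
$\C\setminus\{0,1\}$. The forms $\omega=dz/(z(1-z))$ and $\theta=dz/4$
give a weakly complete front without umbilics. By \eqref{eq:Q},
\[
 S(G)=\frac{1-z+z^2}{2z^2(1-z)^2}\,dz^2 ,
\]
which is the Schwarzian derivative of the inverse of the modular
function. So $G$ maps $M^2$ bijectively onto a round disk. Hence in
Theorem~\ref{thm:B}\,(2) it is not enough that one Gauss map has finite
area, even when there are no umbilics.
\end{example}

\begin{example}[A front that is not weakly complete]
Let $G=e^z$ and $G_*=e^z/(z^3-z+1)$ on $\C\setminus\{0,\pm1\}$. Then
$dG/(G-G_*)=(1+1/(z^3-z))\,dz$ has real residues, so
Fact~\ref{fact:rep} applies. Both $Q$ and $\phi$ are rational, and $Q$
has double poles at $0,\pm1$. At $\infty$ we have $Q\sim-z^{-3}dz^2$
and $\phi\sim dz/2$. So $C_f$ is weakly complete and of finite type,
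while $f$ fails to be weakly complete at the irregular end $\infty$.
\end{example}

\section{Fronts with embedded ends}\label{sec:embedded}
We first reduce the existence part of Theorem~\ref{thm:C} to a question
about algebraic curves.

\begin{proposition}\label{prop:criterion}
Let $\overline M^2$ be a compact Riemann surface, and let
$\G=(G,G_*)\colon\overline M^2\to S^2\times S^2$ be a holomorphic
immersion, transversal to $D$, with non-constant components. Suppose
that all periods of $dG/(G-G_*)$, including those around its poles, are
purely imaginary. Then $G$ and $G_*$ are the Gauss maps of a complete
flat front on $\overline M^2\setminus\G^{-1}(D)$ with embedded ends.
\end{proposition}
\begin{proof}
Fact~\ref{fact:rep} gives a flat front, which is weakly complete by
Proposition~\ref{prop:regular}. Consider an end $z=0$, and make $G(0)$
finite by a rigid motion. By transversality, $G-G_*$ has a simple zero.
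So one of $G,G_*$ is unbranched there, and $dG/(G-G_*)$ has at most a
simple pole, with real residue. Hence $\omega$ and $\theta=Q/\omega$
are real powers of $z$ times meromorphic forms, and $ds^2_{1,1}$ has
finite total curvature. By Fact~\ref{fact:finite}, some parallel front
is complete. It has the same Gauss maps, so its ends are embedded by
Fact~\ref{fact:embedded}.
\end{proof}

\begin{example}[Genus one with four embedded ends]\label{ex:torus}
The equation
\[
 GG_*(G+G_*)=2
\]
defines a smooth curve of bidegree $(2,2)$ in $S^2\times S^2$, so its
genus is $1$. It meets $D$ at the four points where $G^3=1$ or
$G=G_*=\infty$. These intersections are transversal, as the total
intersection number is $4$. On the curve we have
$G_*(2G+G_*)\,dG+G(G+2G_*)\,dG_*=0$, which yields
\[
 \frac{dG}{G-G_*}=\frac12\,d\log(G-G_*)+\frac16\,d\log\frac G{G_*}.
\]
So all periods are purely imaginary, and
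Proposition~\ref{prop:criterion} applies.
\end{example}

For the general construction, fix $d,d_*\ge1$. We use indices
$j=1,\dots,d_*$ and $l=1,\dots,d$, and write $e=(j,l)$. For
$t=(t_e)\in\C^{dd_*}$, let $\Gamma_t\subset S^2\times S^2$ be the curve
defined by the polynomial
\begin{equation}\label{eq:curve}
 \prod_j(x-j)\prod_l(y-il)\cdot
 \biggl(1-\sum_{j,l}\frac{t_{(j,l)}}{(x-j)(y-il)}\biggr),
\end{equation}
which has degree $d_*$ in $x$ and $d$ in $y$. The curve $\Gamma_0$ is a
grid of lines, with one node $(j,il)$ for each $e$. We shall take
\begin{equation}\label{eq:eta}
 G=x,\qquad G_*=\frac1{\varepsilon y},\qquad\text{so that}\quad
 \frac{dG}{G-G_*}=-\varepsilon\eta,\quad
 \eta=\frac{y\,dx}{1-\varepsilon xy},
\end{equation}
for a small $\varepsilon>0$. In the coordinates $(x,y)$, the diagonal
is the curve $D_\varepsilon\colon 1-\varepsilon xy=0$ of bidegree
$(1,1)$. Both $\eta$ and $D_\varepsilon$ make sense at $\varepsilon=0$,
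where $D_0=\{x=\infty\}\cup\{y=\infty\}$. In what follows,
$(t,\varepsilon)$ is always near $(0,0)$.

\subsection*{The necks}
Near the node $e=(j,l)$, put $X=x-j$ and $Y=y-il$. There $\Gamma_t$ is
the zero set of $F_e$, the product of $XY$ and the last factor of
\eqref{eq:curve}. This function is holomorphic in $(X,Y,t)$. It equals
$XY$ when $t=0$, and it equals $-t_e$ when $X=Y=0$. So it has a
nondegenerate critical point at distance $O(|t|)$ from the node, with
critical value $-\tau_e$, where
\[
 \tau_e=t_e+O(|t|^2).
\]
The holomorphic Morse lemma with parameters gives coordinates $(u,v)$,
depending holomorphically on $t$ and equal to $(X,Y)$ at $t=0$, such
that $F_e=uv-\tau_e$. Fix a small $r>0$ such that, at every node, these
coordinates are defined for $|u|,|v|<2r$. We call
\[
 N_e=\{uv=\tau_e,\ |u|\le r,\ |v|\le r\}\subset\Gamma_t
\]
the \emph{neck} at $e$. It is an annulus if $\tau_e\ne0$, and a pair of
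transversal disks if $\tau_e=0$.

\begin{lemma}\label{lem:neck}
There are holomorphic functions $s_e(t,\varepsilon)$ and
$L_e(u,v,t,\varepsilon)$ with
\[
 s_e=\tau_e\bigl(1+O(|t|+|\varepsilon|)\bigr),\qquad L_e(u,v,0,0)=ilu,
\]
such that $\eta=s_e\,du/u+dL_e$ on $N_e$ whenever $\tau_e\neq0$.
\end{lemma}
\begin{proof}
Let $P(u,v)$ be the integral of $\eta$ along the segments
$(0,0)\to(u,0)\to(u,v)$. Then $\eta-dP$ has no $dv$-component, and its
$du$-component vanishes when $v=0$. So $\eta=dP+Wv\,du$ for a
holomorphic function $W=\sum W_{mn}u^mv^n$. At $(t,\varepsilon)=(0,0)$
we have $\eta=(il+v)\,du$, so that $P=ilu$ and $W=1$. On $N_e$ we have
$v\,du=\tau_e\,du/u$ and $d(u^mv^n)=(m-n)u^mv^n\,du/u$. Hence we can
take
\[
 s_e=\tau_e\sum_mW_{mm}\tau_e^m,\qquad
 L_e=P+\tau_e\sum_{m\ne n}\frac{W_{mn}}{m-n}\,u^mv^n .\qedhere
\]
\end{proof}

By the inverse function theorem, we may use $(s,\varepsilon)$, with
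$s=(s_e)$, as parameters in place of $(t,\varepsilon)$. Note that
$s_e=0$ if and only if $\tau_e=0$. The integral of $\eta$ over either
boundary circle of $N_e$ is $\pm2\pi is_e$, also when $s_e=0$.

\subsection*{The periods}
Removing the necks from $\Gamma_t$, but keeping their boundary circles,
leaves $d+d_*$ compact bordered surfaces $V_j$ and $H_l$ of genus zero.
We call them the \emph{pieces}. The piece $V_j$ is a graph over the
$y$-sphere with holes and is close to $\{x=j\}$. The piece $H_l$ is a
graph over the $x$-sphere with holes and is close to $\{y=il\}$. Each
line of $\Gamma_0$ meets $D_0$ once, transversally, at a smooth point
of $D_0$ away from the nodes. Therefore each piece meets
$D_\varepsilon$ once, transversally, and the necks do not meet it.

Now let $\varepsilon>0$, and let all $s_e$ be real. By \eqref{eq:eta},
the poles of $\eta$ lie on $D_\varepsilon\cup\{x=\infty\}$. The piece
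$V_j$ has no point with $x=\infty$. The piece $H_l$ has exactly one,
and $y\ne0$ there. So that point is not on $D_\varepsilon$, and the
residue of $\eta$ at it is $1/\varepsilon$. By the residue theorem on
each piece, the residue of $\eta$ at its single point on
$D_\varepsilon$ is real too. Since the pieces have genus zero, we
conclude that
\begin{equation}\label{eq:exact}
 \text{$\Re\eta$ is exact on each neck, and on each piece minus the poles.}
\end{equation}

Let $o_j\in V_j$ be the point with $y=0$, and let $o'_l\in H_l$ be the
point with $x=0$. If $s_e>0$ for $e=(j,l)$, we set
\[
 h_e(s,\varepsilon)=\Re\int_{o_j}^{o'_l}\eta ,
\]
where the path lies in $V_j\cup N_e\cup H_l$. By \eqref{eq:exact}, this
does not depend on the path.

\begin{lemma}\label{lem:period}
Where $s_e>0$, the function $h_e$ is continuous, and
\[
 h_e=s_e\log(1/s_e)+O(|s|+\varepsilon).
\]
\end{lemma}
\begin{proof}
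We go from $o_j$ to $(u,v)=(\tau_e/r,r)$ in $V_j$, then to
$(r,\tau_e/r)$ in $N_e$, and then to $o'_l$ in $H_l$. The first and
third paths can be chosen in a bounded part of $\C^2$, depending
smoothly on $t$ in a full neighborhood of $0$. By
Lemma~\ref{lem:neck},
\[
 h_e=s_e\log\bigl(r^2/|\tau_e|\bigr)+\Re J_e(s,\varepsilon).
\]
Here $J_e$ is the sum of the first integral, the increment of $L_e$,
and the third integral. It is smooth near $(0,0)$, and
\[
 J_e(0,0)=0+ilr+il(-j-r)=-ijl
\]
is purely imaginary. Thus $\Re J_e=O(|s|+\varepsilon)$. Since
$\tau_e/s_e$ is close to $1$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
Suppose that $0\le k\le(d-1)(d_*-1)$. We regard the pairs $e=(j,l)$ as
the edges of the complete bipartite graph on $d_*+d$ vertices. Since
\[
 d+d_*-1\le k+d+d_*-1\le dd_* ,
\]
we can choose a set $E$ of $k+d+d_*-1$ edges that connects all the
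vertices. For $c\in[1/2,2]^E$, set
\[
 s_e=\varepsilon c_e\quad(e\in E),\qquad s_e=0\quad(e\notin E).
\]
By Lemma~\ref{lem:period},
\[
 \frac{h_e}{\varepsilon\log(1/\varepsilon)}=c_e+R_e(c,\varepsilon)
 \qquad(e\in E),
\]
where $R_e$ is continuous in $c$ and tends to $0$ uniformly as
$\varepsilon\to0$. So for small $\varepsilon>0$, the map
$c\mapsto(1-R_e(c,\varepsilon))_{e\in E}$ sends the cube $[1/2,2]^E$
into itself. By Brouwer's theorem it has a fixed point. At this point
$h_e=\varepsilon\log(1/\varepsilon)$ for all $e\in E$.

Let $\overline M^2$ be the normalization of the corresponding curve
$\Gamma_t$. It consists of the pieces, joined by the annuli $N_e$ for
$e\in E$, with all other boundary circles capped by disks. Hence it is
connected, of genus $\#E-(d+d_*)+1=k$. The only singularities of
$\Gamma_t$ are nodes. So \eqref{eq:eta} defines an immersion
$(G,G_*)$ of $\overline M^2$, transversal to $D$, with $\deg G=d$ and
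$\deg G_*=d_*$. Since all the $h_e$ equal
$\varepsilon\log(1/\varepsilon)$, the functions
\[
 \Re\int_{o_j}\eta\ \text{ on }V_j,\qquad
 \varepsilon\log(1/\varepsilon)+\Re\int_{o'_l}\eta\ \text{ on }H_l
\]
extend across the annuli and disks to a single-valued primitive of
$\Re\eta$. Proposition~\ref{prop:criterion} now gives the desired
front.

Conversely, suppose that such a front exists. By
Fact~\ref{fact:embedded}, $\G$ extends to an immersion of the
compactification $\overline M^2$. So it factors through an unbranched
covering, of some degree $m$, of the normalization of its image. The
image is an irreducible curve whose two projections have degrees $d/m$
and $d_*/m$. By the adjunction formula, its normalization has genus
$k_0\le(d/m-1)(d_*/m-1)$. Therefore
\[
 k=1+m(k_0-1)\le1+\frac{dd_*}m-d-d_*\le(d-1)(d_*-1).
\]

Finally, a complete totally umbilic flat front is a horosphere, which
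has one end. So a complete flat front with $n\ge2$ ends, all embedded,
has $d,d_*\ge1$, and $n=d+d_*$ by Fact~\ref{fact:embedded}. Under these
constraints the maximum of $(d-1)(d_*-1)$ is
$\lfloor(n-2)^2/4\rfloor$. This is at least $k$ exactly when
$n\ge2+2\sqrt k$.
\end{proof}

\end{document}
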